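\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\I{\mathcal I}
\def\q{\mathfrak q}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\QF}{QF}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Analytic spread and Rees valuations of graded families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an arbitrary graded family of ideals in an arbitrary Noetherian local ring has maximal analytic spread. This extends McAdam's theorem and Cutkosky's generalization of it to rational divisorial filtrations, and it settles the case of real divisorial filtrations. The criterion extends to every value of the analytic spread if the residue field is uncountable, but not in general. We also show that the theorem has no analogue for the growth of numbers of generators: the symbolic analytic spread of a radical ideal in a regular local ring can exceed the dimension.
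\end{abstract}

\maketitle

\section{Introduction}

Our general reference for integral closure, Rees valuations and the analytic spread of an ideal is \cite{HS}. The analytic spread of a possibly non Noetherian filtration is developed by Cutkosky and Sarkar in \cite{CS1}. Dao and Monta\~no \cite{DM} study a second invariant of the same name, to which we return below.

Throughout, $R$ is a Noetherian local ring of dimension $d\ge1$, with maximal ideal $m_R$ and residue field $k$. A graded family $\I=\{I_n\}$ is a sequence of ideals with $I_0=R$, $I_n\subset m_R$ for $n>0$, and $I_mI_n\subset I_{m+n}$. It is a filtration if it is decreasing. Its Rees algebra, fiber cone and analytic spread are
$$
R[\I]=\sum_{n\ge0}I_nt^n,\qquad F(\I)=R[\I]/m_RR[\I],\qquad \ell(\I)=\dim F(\I).
$$
One always has $\ell(\I)\le d$. For the powers of an ideal, the case of equality is classical.

\begin{Theorem}[\cite{McA}, {\cite[Theorem 5.4.6]{HS}}]\label{ThmMcA}
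If $R$ is formally equidimensional and $I\subset m_R$ is an ideal, then $\ell(\{I^n\})=d$ exactly when $m_R$ is associated to some $R/\overline{I^n}$.
\end{Theorem}

A real valuation of $R$ is a map $\nu:R\to[0,\infty]$ with $\nu(1)=0$, $\nu(0)=\infty$, $\nu(fg)=\nu(f)+\nu(g)$ and $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$. Its support is the prime $\q=\{\nu=\infty\}$ and its center is the prime $\{\nu>0\}$. It induces a valuation of the quotient field $\QF(R/\q)$, with valuation ring $V_\nu$, residue field $\kappa(\nu)$ and value group $\Gamma_\nu$. We put $I(\nu)_\alpha=\{f\in R\mid\nu(f)\ge\alpha\}$, and we write $\nu(I)$ for the least value on an ideal $I$. We call $\nu$ an \emph{$m_R$-valuation} if its center is $m_R$, $\Gamma_\nu\cong\ZZ$ and $\trdeg_k\kappa(\nu)=d-1$.

Real valuations $\nu_1,\ldots,\nu_s$ and numbers $a_1,\ldots,a_s\in\RR_{>0}$ define a filtration
\begin{equation}\label{eqPres}
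I_n=I(\nu_1)_{na_1}\cap\cdots\cap I(\nu_s)_{na_s}.
\end{equation}
This presentation is irredundant if omitting any one term changes some $I_n$. Irredundancy can always be arranged by discarding terms. As in \cite{C3}, the filtration is $\RR$-divisorial if each $\nu_i$ has value group $\ZZ$ and is a divisorial valuation (\cite[Definition 9.3.1]{HS}) of a $d$-dimensional domain $R/\q_i$. In that case, those $\nu_i$ with center $m_R$ are $m_R$-valuations. The filtration is $\QQ$-divisorial if in addition all $a_i$ are rational.

The strongest extension of Theorem \ref{ThmMcA} that we know of is the following.

\begin{Theorem}[Cutkosky, {\cite[Theorem 1.2]{C3}}]\label{ThmCut}
For a $\QQ$-divisorial filtration $\I$, the equality $\ell(\I)=d$ holds if and only if $m_R\in\Ass(R/I_n)$ for some $n$, and then this is so for all $n\gg0$.
\end{Theorem}

Cutkosky first proved this for excellent domains of equicharacteristic zero or of dimension at most three \cite{C1}, then for a larger class of rings \cite{C2}, and finally for all $R$. For $\RR$-divisorial filtrations, $\ell(\I)=d$ still forces $m_R$ to be an associated prime \cite{CS1,C2}. The converse fails for $\{(x^{\lceil n\pi\rceil})\}$ in $k[[x]]$, as observed in \cite{C1}.

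We give a criterion which requires no hypothesis on the family. Let $\gamma_\nu(\I)=\inf_{n>0}\nu(I_n)/n$. We call an $m_R$-valuation $\nu$ a \emph{Rees valuation of $\I$} if there is an $n>0$ such that
\begin{equation}\label{eqRees}
\nu\mbox{ is a Rees valuation of the ideal }I_n\quad\mbox{and}\quad\nu(I_n)=n\gamma_\nu(\I).
\end{equation}
Since $I_l^n\subset I_{ln}$, the second condition is equivalent to $\nu(I_{nj})=j\nu(I_n)$ for all $j>0$.

\begin{Theorem}\label{ThmA}
Let $\I$ be any graded family of ideals in $R$. The following are equivalent.
\begin{enumerate}
\item[1)] $\ell(\I)=d$.
\item[2)] $F(\I)$ contains $d$ elements which are algebraically independent over $k$.
\item[3)] Some $m_R$-valuation is a Rees valuation of $\I$.
\end{enumerate}
Suppose that these conditions hold and that $\I$ is a filtration. Then for $n\gg0$, $m_R$ is associated to both $R/I_n$ and $R/\overline{I_n}$. In fact, there is a constant $C>0$ such that $H^0_{m_R}$ of each of these modules has length at least $Cn^d$ for $n\gg0$.
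\end{Theorem}

For filtrations of the form (\ref{eqPres}), the criterion can be read from the presentation. The valuations in the next theorem need not be divisorial or discrete.

\begin{Theorem}\label{ThmB}
Let $\I$ have an irredundant presentation {\rm(\ref{eqPres})} by arbitrary real valuations. Then $\ell(\I)=d$ if and only if for some $i$,
\begin{equation}\label{eqRat}
\nu_i\mbox{ is an $m_R$-valuation}\quad\mbox{and}\quad a_i\in\QQ\Gamma_{\nu_i}.
\end{equation}
More precisely, the indices $i$ satisfying {\rm(\ref{eqRat})} are in bijection with the $d$-dimensional irreducible components of ${\rm Spec}\,F(\I)$.
\end{Theorem}

This contains Theorem \ref{ThmCut}, and it gives the form that theorem takes for real coefficients. Let $\I(c)$ be the filtration obtained from (\ref{eqPres}) by replacing each $a_i$ with $ca_i$, and let $\mu$ denote the minimal number of generators.

\begin{Corollary}\label{CorC}
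Let $\I$ be an $\RR$-divisorial filtration with an irredundant presentation {\rm(\ref{eqPres})}. The following are equivalent.
\begin{enumerate}
\item[1)] $\ell(\I(c))=d$ for some $c\in\RR_{>0}$.
\item[2)] $m_R\in\Ass(R/I_n)$ for all $n\gg0$.
\item[3)] $m_R\in\Ass(R/I_n)$ for some $n$.
\end{enumerate}
They imply that $\mu(I_n)\ge Cn^{d-1}$ for some $C>0$ and all $n\gg0$. If $I_1$ is $m_R$-primary, then $\ell(\I)=d$ when some $a_i$ is rational, and $\ell(\I)=0$ otherwise.
\end{Corollary}

Neither half of (\ref{eqRees}) can be dropped.

\begin{Example}
Let $R=k[[x,y]]$ and let $\nu$ be the $m_R$-adic order. If $I_n=m_R^{\lceil n\pi\rceil}$, then $\nu$ is a Rees valuation of $I_n$ for all $n>0$, but $\ell(\I)=0$. If $J_n=(x^n)+m_R^{n+1}$, then $\nu(J_n)=n\gamma_\nu(\mathcal J)$ for all $n$, but $\ell(\mathcal J)=1$.
\end{Example}

\begin{proof}
Corollary \ref{CorC} gives $\ell(\I)=0$. For $f\in m_R^{n+1}$, the class of $ft^n$ in $F(\mathcal J)$ has square zero. The quotient of $F(\mathcal J)$ by all of these classes is the polynomial ring $k[xt]$.
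\end{proof}

Theorem \ref{ThmA} suggests a description of every value of $\ell(\I)$. Let $R\to V$ be a local homomorphism to a valuation ring. We say that $f_1,\ldots,f_r\in R$ are \emph{$V$-independent} if $f_1V=\cdots=f_rV\ne0$ and the residues of $f_2/f_1,\ldots,f_r/f_1$ are algebraically independent over $k$. Consider the following condition.

\smallskip
\noindent $(V_r)$\quad For some such $V$ and some $n>0$, there are $V$-independent $f_1,\ldots,f_r\in I_n$ with $I_{nj}V=f_1^jV$ for all $j>0$.
\smallskip

\noindent We will see that $(V_d)$ is condition 3) of Theorem \ref{ThmA}.

\begin{Theorem}\label{ThmD}
Let $\I$ be a graded family and let $1\le r\le d$.
\begin{enumerate}
\item[1)] If $r=1$, or $r=d$, or $k$ is uncountable, then $\ell(\I)\ge r$ if and only if $(V_r)$ holds.
\item[2)] For every countable field $k$ and every $d\ge3$, there is a filtration by $m_R$-primary ideals in a $d$-dimensional regular local ring with residue field $k$ which satisfies $(V_{d-1})$ and has analytic spread $1$.
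\end{enumerate}
\end{Theorem}

Thus none of the cases $1<r<d$ can be added to 1). We do not know whether 2) can happen for a divisorial filtration.

The analytic spread of an ideal is also one more than the order of growth of $\mu(I^n)$. In view of Corollary \ref{CorC}, one might hope to avoid irrationality altogether by proving that $m_R$ is an associated prime of a divisorial filtration exactly when $\mu(I_n)$ grows at least like $n^{d-1}$. This is false, even for symbolic powers in a regular local ring.

\begin{Theorem}\label{ThmE}
For every $r\ge2$ there are a regular local ring $R$ of dimension $d=2r+3$, a radical ideal $I\subsetneq m_R$ and a constant $C>0$ such that
$$
\mu(I^{(n)})\ge Cn^{3r-3}\quad\mbox{for }n\gg0.
$$
\end{Theorem}

Here $\{I^{(n)}\}$ is $\QQ$-divisorial and $m_R$ is never an associated prime, yet $3r-3\ge d$ once $r\ge6$. The symbolic analytic spread of \cite{DM} is $s\ell(I)=\inf\{e\mid\mu(I^{(n)})=O(n^{e-1})\}$. Monta\~no \cite{Mo} proves that it is finite in rings essentially of finite type over a field. He asks, with reference to \cite[Conjecture 5.1]{DM}, whether $s\ell(I)\le\dim R$ always holds. Theorem \ref{ThmE} gives a negative answer in dimension $15$. The degrees of generators of symbolic powers of a different ideal are analyzed in the recent preprint \cite{Reg}; our concern is with their number.

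The proofs of Theorem \ref{ThmCut} in \cite{C1,C2,C3} embed a quotient of $F(\I)$ in a finitely generated algebra and apply a theorem of Kemper and Trung. We instead compare one affine chart of ${\rm Proj}\,R[\I]$ with the normalized blowup of a single $I_n$, using the Mori--Nagata theorem. Several ingredients come from earlier work. The elements $h^py_l^q$ in Section \ref{SecVal} are those of \cite{C3}, as is the argument for Lemma \ref{LemIrr}. Primes of the form $P_i$ in that section occur in \cite{CS1,C3,C4}. In dimension two, \cite{C4} shows that the infimum $\gamma_\nu(\I)$ is attained exactly when $\nu$ has a center on ${\rm Proj}\,R[\I]$, for $\QQ$-divisorial $\I$. A different generalization of Rees valuations, to discrete valued filtrations, is in \cite{CP}. For $\QQ$-divisorial filtrations on suitable rings, positivity of the epsilon multiplicity, which underlies the length bound in Theorem \ref{ThmA}, is proved in \cite{CS2}.

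\section{Divisorial valuations and Rees valuations}

Let $S$ be a Noetherian domain, $I$ an ideal of $S$ and $0\ne f\in I$. Let $C$ be the normalization of $S[I/f]$. By the Mori--Nagata theorem (\cite[Theorem 4.10.5]{HS}), $C$ is a Krull domain. That is, $C$ is the intersection of its localizations at height one primes, these are discrete valuation rings, and a nonzero element lies in only finitely many height one primes. The Rees valuation rings of $I$ are the rings $C_Q$, where $f$ varies and $Q$ is a height one prime containing $f$ (\cite[Theorem 10.2.2]{HS}). The Rees valuations of an ideal $I$ of $R$ are those of the nonzero ideals $I(R/\q)$, for $\q$ a minimal prime of $R$.

\begin{Lemma}\label{LemDim}
Let $S$ be a domain which is a quotient of $R$, and let $B$ be any ring with $S\subset B\subset\QF(S)$. Let $Q$ be a nonzero prime of $B$ lying over $m_S$, with $\trdeg_kB/Q\ge d-1$. Then $\dim S=d$, ${\rm ht}\,Q=1$ and $\trdeg_kB/Q=d-1$.
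\end{Lemma}

\begin{proof}
The dimension inequality (\cite[Theorem 15.5]{Ma}), which does not require $B$ to be finitely generated, gives ${\rm ht}\,Q+\trdeg_kB/Q\le\dim S\le d$.
\end{proof}

\begin{Lemma}\label{LemRees}
Let $I\subset m_R$ be an ideal.
\begin{enumerate}
\item[1)] Let $R\to V$ be a local homomorphism to a valuation ring, with image $S$. Suppose that $f_1,\ldots,f_d\in I$ are $V$-independent and $IV=f_1V$. Then $V\cap\QF(S)$ is the ring of an $m_R$-valuation which is a Rees valuation of $I$. It is the localization of the normalization of $S[I/f_1]$ at a height one prime.
\item[2)] If an $m_R$-valuation $\nu$ is a Rees valuation of $I$, then there are $V_\nu$-independent $f_1,\ldots,f_d\in I$ with $IV_\nu=f_1V_\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) We may replace $V$ with $V\cap\QF(S)$. The normalization $C$ of $S[I/f_1]$ lies in $V$, and $Q=m_V\cap C$ contains $f_1\ne0$. By Lemma \ref{LemDim}, $\dim S=d$, ${\rm ht}\,Q=1$ and $\trdeg_kC/Q=d-1$. In particular, $S$ is the quotient of $R$ by a minimal prime. The discrete valuation ring $C_Q$ is dominated by $V$, so it equals $V$.

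2) Let $S$ be the image of $R$ in $V_\nu$. For some $f_1\in I$, the ring $V_\nu$ is a localization of the normalization of $S[I/f_1]$. So $\kappa(\nu)$ is algebraic over the field generated over $k$ by the residues of the $f/f_1$ with $f\in I$. Choose a transcendence basis from among these residues.
\end{proof}

\begin{Lemma}\label{LemGrow}
Let $\nu$ be an $m_R$-valuation with $\Gamma_\nu=\ZZ$. Then there are $V_\nu$-independent $y_1,\ldots,y_d\in m_R$. Further, there is a constant $C>0$ such that for $j\gg0$,
$$
\dim_kI(\nu)_j/I(\nu)_{j+1}\ge Cj^{d-1}\quad\mbox{and}\quad{\rm length}(R/I(\nu)_j)\ge Cj^d.
$$
\end{Lemma}

\begin{proof}
Lift a transcendence basis of $\kappa(\nu)$ to $V_\nu$, and write the lifts as $y_2/y_1,\ldots,y_d/y_1$ with all $y_l\in m_R$. Let $b=\nu(y_1)>0$. The finite values of $\nu$ on $R$ form a semigroup which generates $\ZZ$. So we can fix $b$ elements of $R$ whose values represent the classes modulo $b$. For $j\gg0$, one of them, say $g$, has $j=\nu(g)+eb$ with $e\ge0$. The products of $g$ with the monomials of degree $e$ in the $y_l$ are linearly independent in $I(\nu)_j/I(\nu)_{j+1}$. This proves the first bound, and summing over $j$ proves the second.
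\end{proof}

\section{Algebraic independence in the fiber cone}\label{SecInd}

Let $A=R[\I]$. For a prime $\q$ of $R$ let $\tilde\q=\q R[t]\cap A$. Given $f\in I_n\setminus\q$ with $n>0$, put $S=R/\q$ and
\begin{equation}\label{eqChart}
A'=\bigcup_{j\ge0}f^{-j}I_{nj}S\subset\QF(S).
\end{equation}
This ring is the degree zero part of $(A/\tilde\q)[1/ft^n]$. A homogeneous prime $P\supset\tilde\q$ with $ft^n\notin P$ induces a prime $P'$ of $A'$, and $A'/P'$ is the degree zero part of $(A/P)[1/ft^n]$.

Suppose that $P\supset m_RA$ is a homogeneous prime and $\trdeg_kA/P\ge r\ge1$. The $k$-algebra $A/P$ is generated by homogeneous elements of positive degree, so $r$ such elements are algebraically independent. Raising them to suitable powers, we find $n>0$ and $f_1,\ldots,f_r\in I_n$ such that
\begin{equation}\label{eqInd}
f_1t^n,\ldots,f_rt^n\mbox{ are algebraically independent in }A/P.
\end{equation}
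If $\tilde\q\subset P$ and $A'$ is formed with $f=f_1$, then $P'$ lies over $m_S$, and $f_2/f_1,\ldots,f_r/f_1$ are algebraically independent in $A'/P'$.

\begin{Proposition}\label{PropInd}
Let $r\ge1$. Condition $(V_r)$ holds if and only if $F(\I)$ contains $r$ algebraically independent elements, and it holds whenever $\ell(\I)\ge r$.
\end{Proposition}

\begin{proof}
Assume $(V_r)$. If the classes of the $f_lt^n$ in $F(\I)$ satisfied a nontrivial relation, they would satisfy a homogeneous one, of degree $j$ say. Since $m_RI_{nj}V\subset f_1^jm_V$, division by $f_1^j$ would give a nontrivial relation among the residues of the $f_l/f_1$. So these classes are algebraically independent.

Conversely, suppose that $F(\I)$ contains a polynomial ring in $r$ variables. Some prime of $F(\I)$ meets this subring in zero, and hence so does some minimal prime. Its preimage $P\subset A$ is homogeneous, and $\trdeg_kA/P\ge r$. Choose $f_l$ as in (\ref{eqInd}). The product of the ideals $\tilde\q$ over the minimal primes $\q$ of $R$ is nilpotent, so $P$ contains one of them. Form $A'$ with this $\q$ and $f=f_1$, and let $V$ be a valuation ring dominating $A'_{P'}$. Then $I_{nj}V=f_1^jV$ by (\ref{eqChart}), and the $f_l$ are $V$-independent.

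The last assertion holds because the Krull dimension of a domain containing $k$ is at most its transcendence degree over $k$.
\end{proof}

By Lemma \ref{LemRees}, condition $(V_d)$ is equivalent to 3) of Theorem \ref{ThmA}, and $(V_{d+1})$ never holds. In particular, we recover the bound $\ell(\I)\le d$ of \cite[Lemma 3.6]{CS1} for all graded families.

\section{Analytic spread and associated primes}

This section contains the proof of Theorem \ref{ThmA}. We have just seen that 1) implies 2), and that 2) is equivalent to 3). The next proposition shows that 3) implies 1).

\begin{Proposition}\label{PropDim}
Let the $m_R$-valuation $\nu$ be a Rees valuation of $\I$, and let $\gamma=\gamma_\nu(\I)$. Then
$$
P_\nu=\sum_{j\ge0}\{g\in I_j\mid\nu(g)>j\gamma\}\,t^j
$$
is a prime of $A$ containing $m_RA$, and $\dim A/P_\nu=d$.
\end{Proposition}

\begin{proof}
Since $\nu(I_j)\ge j\gamma$ for all $j$, the ideal $P_\nu$ is prime, and its degree zero part is $m_R$. Take $n$ as in (\ref{eqRees}) and $f_1,\ldots,f_d\in I_n$ as in Lemma \ref{LemRees}, 2). Let $f=f_1$, let $\q$ be the support of $\nu$, and let $S=R/\q$. Let $B=S[I_n/f]$, with normalization $C$. By Lemma \ref{LemRees}, 1), $V_\nu=C_Q$ for a height one prime $Q$ of $C$. The ring (\ref{eqChart}) satisfies
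$$
B\subset A'\subset S[1/f]\cap V_\nu.
$$

Choose $h\in C\setminus Q$ which lies in each of the finitely many other height one primes containing $f$. An element $y\in A'$ lies in $C_Q$, and it lies in $C_{Q'}$ for every height one prime $Q'$ not containing $f$. So for $N\gg0$, $h^Ny$ lies in the localization of $C$ at every height one prime, and hence in $C$. Thus
$$
A'\subset C[1/h]\subset V_\nu.
$$

Use bars to denote images in $\kappa(\nu)$. The element $\bar h$ is nonzero and integral over $\bar B$. A monic equation for it of least degree has a nonzero constant term $b\in\bar B$, and $b\in\bar h\bar C$. Therefore
$$
\bar B[1/b]\subset\bar A'[1/b]\subset\bar C[1/b].
$$
These are integral extensions, and $\bar B[1/b]$ is a finitely generated $k$-algebra of transcendence degree $d-1$. Hence $\dim\bar A'\ge\dim\bar A'[1/b]=d-1$.

Let $W$ be the $n$-th Veronese subring of $A/P_\nu$, and let $z\in W$ be the class of $ft^n$. Then $W[1/z]=\bar A'[z,z^{-1}]$ is a Laurent polynomial ring, so its dimension is at least $d$. Since $A/P_\nu$ is integral over $W$, we obtain $d\le\dim W=\dim A/P_\nu\le\ell(\I)\le d$.
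\end{proof}

It remains to prove the statement on associated primes. Let $\I$ be a filtration, keep $\nu,\gamma,n,f_l$ as above, and take $\Gamma_\nu=\ZZ$. Put $I=I_n$. The Noetherian ring $G=\bigoplus_jI^j/I^{j+1}$ has dimension $d$ (\cite[Theorem 15.7]{Ma}). The classes of the elements $g\in I^j$ with $\nu(g)>jn\gamma$ span a prime $\mathfrak P\supset m_RG$. The classes of $f_1,\ldots,f_d$ are algebraically independent in the finitely generated $k$-algebra $G/\mathfrak P$, so $\mathfrak P$ is a minimal prime of $G$. Hence some ideal $m_R^eG$ is annihilated by a homogeneous element outside $\mathfrak P$. After multiplying by the class of $f_1$, we may assume that this element has degree $j>0$. We have found $g\in R$ with
$$
\nu(g)=jn\gamma\quad\mbox{and}\quad m_R^eg\subset I^{j+1}\subset I_{(j+1)n}.
$$

Given $N$, let $p=\lceil N/((j+1)n)\rceil$. Then $m_R^{ep}g^p\subset I_N$. With $\varepsilon=1/(2j+2)$, we have $\nu(g^p)\le(1-\varepsilon)N\gamma$ for $N\gg0$. Let $J$ be either $I_N$ or $\overline{I_N}$. Since $J\subset I(\nu)_{N\gamma}$, we have $(J:g^p)\subset I(\nu)_{\varepsilon N\gamma}$. So $H^0_{m_R}(R/J)$ has a submodule $R/(J:g^p)$ which maps onto $R/I(\nu)_{\varepsilon N\gamma}$. As $\gamma>0$, Lemma \ref{LemGrow} completes the proof of Theorem \ref{ThmA}.

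\section{Filtrations defined by real valuations}\label{SecVal}

Let $\I$ have an irredundant presentation (\ref{eqPres}), and let $A=R[\I]$.

\begin{Lemma}\label{LemIrr}
Fix $i$. There is an $\varepsilon>0$ such that for every sufficiently large real $\alpha$, some $h\in R$ satisfies
$$
\nu_i(h)\le(1-\varepsilon)\alpha a_i\quad\mbox{and}\quad\nu_j(h)>\alpha a_j\mbox{ for all }j\ne i.
$$
In particular, the presentation of each $\I(c)$ is irredundant.
\end{Lemma}

\begin{proof}
There are $n>0$ and $g\in R$ with $\nu_i(g)<na_i$ and $\nu_j(g)\ge na_j$ for $j\ne i$. Take $h=g^{\lfloor\alpha/n\rfloor+1}$.
\end{proof}

For each $i$ we have a homogeneous prime
$$
P_i=\sum_{n\ge0}\{f\in I_n\mid\nu_i(f)>na_i\}\,t^n
$$
of $A$. Suppose that $n>0$ and that $ft^n$ lies in every $P_i$. Then $f^p\in I_{(p+1)n}$ for $p\gg0$, so $(ft^n)^{p+1}=f\cdot f^pt^{(p+1)n}\in m_RA$. The degree zero part of each $P_i$ lies in $m_R$. Thus
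\begin{equation}\label{eqRad}
P_1\cap\cdots\cap P_s\subset\sqrt{m_RA}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmB}]
First suppose that $i$ satisfies (\ref{eqRat}). Rescale so that $\Gamma_{\nu_i}=\ZZ$ and $a_i\in\QQ$. Take $h$ as in Lemma \ref{LemIrr} for some integer $\alpha=n$, and take $y_1,\ldots,y_d$ as in Lemma \ref{LemGrow} for $\nu_i$. The number $na_i-\nu_i(h)$ is positive and rational, so there are positive integers $p,q$ with $p(na_i-\nu_i(h))=q\nu_i(y_1)$. The elements $f_l=h^py_l^q$ are $V_{\nu_i}$-independent, and
$$
\nu_i(f_l)=pna_i,\qquad\nu_j(f_l)>pna_j\mbox{ for }j\ne i.
$$
Hence $f_l\in I_{pn}$ and $\gamma_{\nu_i}(\I)=a_i$. By Lemma \ref{LemRees}, $\nu_i$ is a Rees valuation of $\I$. By Proposition \ref{PropDim}, $P_i\supset m_RA$ and $\dim A/P_i=d$. Further, $f_1t^{pn}\in P_j\setminus P_i$ for $j\ne i$, so different indices give different components.

Conversely, let $P\supset m_RA$ be a prime with $\dim A/P=d$. It is minimal over $m_RA$, and so is homogeneous. By (\ref{eqRad}) it contains some $P_i$. Choose $f_1,\ldots,f_d\in I_n$ as in (\ref{eqInd}). Since $f_1t^n\notin P_i$, we have $\nu_i(f_1)=na_i$. Let $\q$ be the support of $\nu_i$, so that $\tilde\q\subset P_i\subset P$, and form the ring $A'$ of (\ref{eqChart}) with $f=f_1$. Then $A'\subset V_{\nu_i}$, and $P_i'$ is the contraction of the maximal ideal of $V_{\nu_i}$. We have $0\ne f_1\in P_i'\subset P'$, while ${\rm ht}\,P'=1$ by Lemma \ref{LemDim}. So $P_i'=P'$.

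It follows that $\nu_i$ has center $m_R$ and that $f_1,\ldots,f_d$ are $V_{\nu_i}$-independent. By Lemma \ref{LemRees}, $\nu_i$ is an $m_R$-valuation. Also $na_i=\nu_i(f_1)\in\Gamma_{\nu_i}$, so $i$ satisfies (\ref{eqRat}). The first paragraph now gives $\dim A/P_i=d$, and therefore $P=P_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
We compare each condition with the statement $(*)$ that some $\nu_i$ has center $m_R$. By Theorem \ref{ThmB} and Lemma \ref{LemIrr}, 1) is equivalent to $(*)$; for one direction take $c=1/a_i$. For $n>0$, the ideal $I(\nu_j)_{na_j}$ is primary to the center of $\nu_j$, so 3) implies $(*)$. Clearly 2) implies 3).

Suppose that $\nu_i$ has center $m_R$. For $n\gg0$, take $h$ as in Lemma \ref{LemIrr} with $\alpha=n$, and let $e=\lceil na_i\rceil-\nu_i(h)\ge\varepsilon na_i$. Then $(I_n:h)=I(\nu_i)_e$ is $m_R$-primary, which proves 2). Moreover, multiplication by $h$ embeds $I(\nu_i)_e/I(\nu_i)_{e+1}$ in
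$$
I_n/(I_n\cap I(\nu_i)_{\lceil na_i\rceil+1}),
$$
which is a quotient of $I_n/m_RI_n$. So Lemma \ref{LemGrow} gives the bound on $\mu(I_n)$.

If $I_1$ is $m_R$-primary, then every $\nu_i$ is an $m_R$-valuation. If some $a_i$ is rational, then $\ell(\I)=d$ by Theorem \ref{ThmB}. Otherwise every $P_i$ is the homogeneous maximal ideal of $A$, and $\ell(\I)=0$ by (\ref{eqRad}).
\end{proof}

\section{Smaller values of the analytic spread}

We now prove Theorem \ref{ThmD}. The following lemma uses a well known counting argument of Amitsur \cite{Am}.

\begin{Lemma}\label{LemAm}
Let $k$ be uncountable, and let $D$ be a domain which is a $k$-algebra of at most countable dimension as a vector space. If $z_1,\ldots,z_r\in D$ are algebraically independent, then $\dim D\ge r$.
\end{Lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $D'$ be the localization of $D$ at the nonzero elements of $k[z_1,\ldots,z_{r-1}]$. It has at most countable dimension over $L=k(z_1,\ldots,z_{r-1})$. The elements $(z_r-c)^{-1}$ with $c\in k$ are linearly independent over $L$, so some $z_r-c$ lies in a prime of $D'$. The contraction $Q$ of this prime to $D$ is nonzero, and $z_1,\ldots,z_{r-1}$ remain independent in $D/Q$. Thus $\dim D\ge\dim D/Q+1\ge r$.
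\end{proof}

We prove 1). By Proposition \ref{PropInd}, $\ell(\I)\ge r$ implies $(V_r)$. Conversely, assume $(V_r)$. As in the proof of that proposition, there is a homogeneous prime $P$ with $\trdeg_kF(\I)/P\ge r$. This $P$ is not the homogeneous maximal ideal, which settles the case $r=1$. The case $r=d$ is Theorem \ref{ThmA}. If $k$ is uncountable, then Lemma \ref{LemAm} applies to $F(\I)/P$, since its graded pieces are finite dimensional.

We prove 2). Let $S=k[x_1,\ldots,x_{d-1}]$, and let $R$ be the localization of $S[z]$ at $(x_1,\ldots,x_{d-1},z)$. Put $x=x_1$ and $L=k(x_2/x,\ldots,x_{d-1}/x)$, so that $S\subset L[x]$. List the nonzero elements of the countable field $L$ as $c_1,c_2,\ldots$. We define $b_1,b_2,\ldots\in L$ recursively. Given $b_1,\ldots,b_{j-1}$, choose a nonzero form $D_j\in S$ such that $D_jb_ix^i\in S$ for all $i<j$. Write $D_j=\delta_jx^{s_j}$ with $\delta_j\in L$, and set $b_j=\delta_j^{-1}c_j^{s_j+j}$.

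Let $\phi:R\to L[[x]]$ be the local $S$-algebra homomorphism which sends $z$ to $\sum_{j\ge1}b_jx^j$. Let $\nu={\rm ord}_x\circ\phi$ and $I_n=I(\nu)_n$. These ideals are $m_R$-primary for $n>0$. Condition $(V_{d-1})$ holds with $V=L[[x]]$, $n=1$ and $f_l=x_l$.

Send $ft^n\in R[\I]$ to the term of degree $n$ in $\phi(f)$. This is a ring homomorphism to $W'=k+xL[x]$. By (\ref{eqRad}), its kernel is $\sqrt{m_RR[\I]}$. So $\ell(\I)$ is the dimension of its image $W$. The element $D_j(z-\sum_{i<j}b_ix^i)$ of $R$ is sent by $\phi$ to a series with leading term $(c_jx)^{s_j+j}$. Hence every $c_jx$ is integral over $W$. These elements generate the $k$-algebra $W'$, so $\dim W=\dim W'$.

The only prime of $W'$ containing $x$ is the maximal ideal $xL[x]$. The other nonzero primes are contracted from maximal ideals of $W'[1/x]=L[x,x^{-1}]$, and so are pairwise incomparable. Each of them contains a polynomial with constant term $1$, so it is not contained in $xL[x]$. Thus $\ell(\I)=\dim W'=1$, and Theorem \ref{ThmD} is proved.

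\section{The number of generators of symbolic powers}

In this section we prove Theorem \ref{ThmE}, working over $\CC$. We use the Zariski--Nagata theorem (\cite[Theorem 3.14]{E}): if $I$ is a radical ideal in a polynomial ring, then $I^{(n)}$ consists of the polynomials vanishing to order at least $n$ at every point of $V(I)$. We first produce a minimal generator of quadratic degree from the classical configuration of nine points on a cubic. We then convert it into many generators by means of a group action.

A general pencil of plane cubics has nine distinct base points, and all of its members are integral. Only finitely many points of $\PP^2$ are singular on some member, and none of these is a base point. Let $p_1,\ldots,p_8$ be eight of the base points. Choose coordinates $x=(x_0,x_1,x_2)$ such that the line $x_2=0$ avoids all of the base points and singular points. Let $T=\CC[x,a,b]$, bigraded by the degrees in $x$ and in $(a,b)$, with homogeneous maximal ideal $\mathfrak n$. With $\mathfrak a_i\subset\CC[x]$ the ideal of $p_i$, let
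$$
J=\mathfrak a_1T\cap\cdots\cap\mathfrak a_8T\cap(x_2,\,ax_1-bx_0).
$$
Each of these nine primes meets $\CC[a,b]$ in zero, so $J^{(n)}$ is contracted from $\CC(a,b)[x]$. Thus a bihomogeneous $G$ lies in $J^{(n)}$ if and only if, for all $(a,b)\ne(0,0)$, the form $G(\,\cdot\,,a,b)$ vanishes to order at least $n$ at $p_1,\ldots,p_8$ and at $(a:b:0)$.

\begin{Lemma}\label{LemNine}
Let $n>0$.
\begin{enumerate}
\item[1)] Every nonzero element of $J^{(n)}$ has degree at least $3n$ in $x$.
\item[2)] There is a bihomogeneous $G\in J^{(n)}\setminus\mathfrak nJ^{(n)}$ of degree at most $3n+1$ in $x$ and of degree at least $n(n+1)/3$ in $(a,b)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $p=(a:b:0)$. Let $Y$ be the blowup of $\PP^2$ at $p_1,\ldots,p_8,p$, with canonical class $K$, and let $H$ be the pullback of a line. The member of the pencil through $p$ is smooth at these nine points. Its strict transform is an integral curve in $|-K|$ with self-intersection zero, so $-K$ is nef. Intersecting with $-K$ shows that a plane curve of degree $l$ with multiplicity at least $n$ at the nine points has $3l\ge9n$. This proves 1).

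The divisor $H-(n+1)K$ is nef and big. By Kawamata--Viehweg vanishing (\cite[Theorem 4.3.1]{La}) and Riemann--Roch,
$$
h^0(Y,H-nK)=3n+3=\binom{3n+3}2-9\binom{n+1}2.
$$
So for \emph{every} $p$ on the line, vanishing to order $n$ at the nine points imposes independent conditions on forms of degree $3n+1$. Let $U$ be the space of forms of this degree which vanish to order at least $n$ at $p_1,\ldots,p_8$. Evaluating the partial derivatives of order $n-1$ at $(a,b,0)$ defines a map of vector bundles
$$
U\otimes\mathcal O_{\PP^1}\to\mathcal O_{\PP^1}(2n+2)^{\oplus\binom{n+1}2}.
$$
By Euler's formula, its kernel on the fiber at $p$ consists of the forms in $U$ vanishing to order at least $n$ at $p$. So the map is surjective on every fiber. Its kernel $\mathcal V$ is a vector bundle of rank $3(n+1)$ and degree $-n(n+1)^2$. Hence $\mathcal V$ has a direct summand $\mathcal O(-e')$ with $e'\ge n(n+1)/3$.

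The part of $J^{(n)}$ of degree $3n+1$ in $x$ is the $\CC[a,b]$-module $\bigoplus_eH^0(\PP^1,\mathcal V(e))$, which therefore requires a generator of degree $e'$. On the other hand, this module is generated by the products of monomials in $x$ with those bihomogeneous minimal generators of $J^{(n)}$ whose degree in $x$ is at most $3n+1$. One of these minimal generators must have degree at least $e'$ in $(a,b)$, which proves 2).
\end{proof}

Let $S=\CC[x,u_1,\ldots,u_r,w_1,\ldots,w_r]$, with homogeneous maximal ideal $\mathfrak m$. Let $X\subset\CC^{2r+3}$ be the set of points $(x,u,w)$ such that $u$ and $w$ are linearly dependent and $(x,\lambda(u),\lambda(w))\in V(J)$ for every linear form $\lambda$ on $\CC^r$. This set is closed, and it contains $(x,ay,by)$ for all $(x,a,b)\in V(J)$ and $y\in\CC^r$. It is stable under scaling of $x$, and under the simultaneous action of ${\rm GL}_r$ on $u$ and $w$. Let $I\subsetneq\mathfrak m$ be the ideal of $X$, and let $R=S_{\mathfrak m}$. Then $\mu((IR)^{(N)})$ is the dimension of the ${\rm GL}_r$-module $M_N=I^{(N)}/\mathfrak mI^{(N)}$.

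Write $N=n+j$ with $n,j>0$. Take $G$ as in Lemma \ref{LemNine}, of degree $e\ge n^2/3$ in $(a,b)$, and let
$$
\Phi=G(x,u_1,w_1)\,(u_1w_2-u_2w_1)^j.
$$
At each point of $X$, the two factors vanish to orders at least $n$ and $j$. So $\Phi\in I^{(N)}$.

\begin{Lemma}\label{LemGen}
$\Phi\notin\mathfrak mI^{(N)}$.
\end{Lemma}

\begin{proof}
Let $f\in I^{(N)}$ have degree at most $3n+1$ in $x$. For fixed $y,u',w'\in\CC^r$ and a new variable $\sigma$, expand
$$
f(x,\,ay+\sigma u',\,by+\sigma w')=\sum_lf_l\sigma^l,\qquad f_l\in T.
$$
This polynomial vanishes to order at least $N$ along $V(J)\times\{0\}$, so $f_l\in J^{(N-l)}$ for $l\le j$. If $l<j$, then $f_l\in J^{(n+1)}$, and so $f_l=0$ by Lemma \ref{LemNine}, 1). Thus the polynomial is divisible by $\sigma^j$, and $f_j\in J^{(n)}$.

Let $\rho:S\to T[c]$ be the substitution $u=(a,0,0,\ldots,0)$, $w=(b,c,0,\ldots,0)$, and let $v_1,v_2$ be the first two standard basis vectors of $\CC^r$. Taking $(y,u',w')=(v_1,0,v_2)$ shows that $c^j$ divides $\rho(f)$, and that the coefficient of $c^j$ lies in $J^{(n)}$. Next take $(y,u',w')=(b_0v_1+c_0v_2,v_1,0)$ for arbitrary $b_0,c_0\in\CC$, and specialize $(a,b)$ to $(0,1)$. This shows that $a^j$ divides $\rho(f)$. Since $a$ is a nonzerodivisor modulo $J^{(n)}$, we conclude that
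$$
\rho(f)\equiv(ac)^j\psi(f)\pmod{c^{j+1}}\quad\mbox{for some }\psi(f)\in J^{(n)}.
$$

Suppose that $\Phi=\sum s_ig_i$, where the $s_i$ are the variables of $S$ and $g_i\in I^{(N)}$. Since $I^{(N)}$ is homogeneous in $x$, we may assume that each $g_i$ has degree at most $3n+1$ in $x$. We have $\rho(\Phi)=(ac)^jG$. Comparing coefficients of $c^j$ gives
$$
G=\sum\rho(s_i)|_{c=0}\,\psi(g_i)\in\mathfrak nJ^{(n)},
$$
which contradicts the choice of $G$.
\end{proof}

The elements $u_1$, $w_1$ and $u_1w_2-u_2w_1$ are highest weight vectors for ${\rm GL}_r$. So the class of $\Phi$ in $M_N$, which is nonzero by Lemma \ref{LemGen}, generates an irreducible submodule of highest weight $(e+j,j,0,\ldots,0)$. By Weyl's formula (\cite[Theorem 6.3]{FH}), the dimension of this submodule is
$$
(e+1)\prod_{q=3}^r\frac{e+j+q-1}{q-1}\cdot\frac{j+q-2}{q-2}\ \ge\ \frac{e^{r-1}j^{r-2}}{(r-1)!\,(r-2)!}.
$$
Different values of $j$ give nonisomorphic submodules, so their sum is direct. There are at least $N/3-1$ integers $j$ with $N/3\le j\le2N/3$, and for each of them $e\ge N^2/27$. Hence there is a constant $C>0$ such that
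$$
\dim M_N\ge CN^{1+2(r-1)+(r-2)}=CN^{3r-3}
$$
for $N\gg0$. This proves Theorem \ref{ThmE}.

\end{document}
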